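\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{On invariant states and strictly ergodic models\\
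for outer actions on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix any outer action of a countably infinite amenable group on any unital Kirchberg algebra.
We prove that a compact convex set is the invariant state space of one of its cocycle
perturbations if and only if it is the state space of a separable nuclear operator system.
In particular every metrizable Choquet simplex occurs, and the perturbation can always be
chosen so that all its invariant states are faithful.
We also prove a Jewett--Krieger theorem in which the algebra and the cocycle conjugacy class
are prescribed: every free ergodic state preserving action on an injective von Neumann algebra
of type III with separable predual restricts, on a weakly dense copy of the given Kirchberg
algebra, to a strictly ergodic cocycle perturbation of the given action.
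\end{abstract}

{\it Mathematics Subject Classification}: Primary 46L55; Secondary 46L30, 46L40, 37A55.

{\it Keywords and phrases}: Kirchberg algebra, cocycle perturbation, invariant state,
strictly ergodic action, nuclear operator system, Jewett--Krieger theorem.

\section{Introduction}

We prove three theorems about an outer action of a countably infinite amenable group $G$
on a unital Kirchberg algebra.
The first determines the compact convex sets which occur as the set of invariant states of a
cocycle perturbation of the action.
The second realizes every ergodic state preserving action on an injective von Neumann algebra
by a uniquely ergodic cocycle perturbation.
The third reproduces all the invariant states of an arbitrary nuclear $C^*$-dynamical system,
together with their measurable dynamics, in a single cocycle perturbation.
Thus neither the Kirchberg algebra nor the cocycle conjugacy class of the action
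restricts its ergodic theory, beyond what nuclearity forces.

Outer actions on Kirchberg algebras are classified up to cocycle conjugacy, by
Nakamura \cite{Nakamura} for $G=\Z$ and by Gabe--Szab\'o \cite{GS} for all amenable groups.
Much less is known about the conjugacy classes inside a cocycle conjugacy class,
for which the invariant states are the most basic invariant.
Carey--Evans \cite{CE} found ergodic automorphisms of the Cuntz algebra $\cO_2$
with more than one invariant state.
Matsumoto--Sogabe \cite{MS1} showed that every outer action of $G$ on a unital Kirchberg algebra
has a cocycle perturbation with trivial fixed point algebra
(cf. Marrakchi--Vaes \cite{MV} for II$_1$ factors).
In \cite{MS2} they used reciprocal duality to construct,
on each unital UCT Kirchberg algebra with finitely generated K-groups,
an aperiodic automorphism with a unique invariant state.
That state is pure. So it is not faithful, and the associated measurable system is a single point.

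For homeomorphisms of the Cantor set the corresponding questions have complete answers.
Every nonatomic ergodic system has a strictly ergodic model
(Jewett \cite{Jewett}, Krieger \cite{Krieger}).
Every metrizable Choquet simplex is the set of invariant measures of a minimal homeomorphism
(Downarowicz \cite{Downarowicz}).
Ergodic systems can even be realized inside a prescribed orbit equivalence class
(Ormes \cite{Ormes}, Kornfeld--Ormes \cite{KO}).
We will establish counterparts of these theorems for Kirchberg algebras.

Let $\alpha$ be an action of $G$ on a unital $C^*$-algebra $\A$.
We write $S(\A)^\alpha$ for its set of invariant states.
An $\alpha$-cocycle is a family $u=(u_g)_{g\in G}$ of unitaries in $\A$ with
$u_{gh}=u_g\alpha_g(u_h)$, and it defines the cocycle perturbation
$\alpha^u_g=\Ad u_g\circ\alpha_g$.
The action is {\it strongly minimal}\/ if it leaves no nontrivial closed left ideal invariant.
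As $G$ is amenable, this is equivalent to the faithfulness of all invariant states
(see \cite{LP}, and \cite[Section 3]{BS} for the terminology and the history).
A strongly minimal action with a unique invariant state is {\it strictly ergodic}.
In the noncommutative case $S(\A)^\alpha$ need not be a simplex, although it underlies a
noncommutative simplex in the sense of Kennedy--Shamovich \cite{KS}.
Our first theorem says exactly what it can be.

\begin{theorem}\label{thm:states}
Let $\alpha$ be an outer action of a countably infinite amenable group $G$ on a unital
Kirchberg algebra $\A$. For a nonempty compact convex set $K$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $K$ is affinely homeomorphic to the state space of a separable nuclear operator system.
\item $K$ is affinely homeomorphic to $S(\B)^\beta$ for some action $\beta$ of $G$ on a
separable unital nuclear $C^*$-algebra $\B$.
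\item There is an $\alpha$-cocycle $u$ such that $\alpha^u$ is strongly minimal and
$S(\A)^{\alpha^u}$ is affinely homeomorphic to $K$.
\end{enumerate}
These conditions hold for every nonempty metrizable Choquet simplex.
\end{theorem}

By Kirchberg's theorem \cite[Theorem 1.1]{KirchbergCAR}, the sets in (i) may also be described as the
nonempty closed faces of the state space of the CAR algebra.

We next turn to measurable dynamics.
A {\it $W^*$-system}\/ $(\vN,\varphi,\sigma)$ consists of a von Neumann algebra $\vN$ with separable
predual, a faithful normal state $\varphi$, and a $\varphi$-preserving action $\sigma$ of $G$.
It is {\it ergodic}\/ if $\vN^\sigma=\bbC1$, and {\it free}\/ if $\sigma_g$ is properly outer for all
$g\neq1_G$.
An invariant state $\omega$ of an action $\beta$ on a separable unital $C^*$-algebra $\B$
defines the $W^*$-system
\[
W(\omega)=\bigl(s(\omega)\B^{**}s(\omega),\ \omega,\ \beta\bigr),
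\]
where $s(\omega)\in\B^{**}$ is the support of $\omega$.
For commutative $\B$ this is the usual measure preserving system.
If $\B$ is nuclear and $\omega$ is the only invariant state, then $W(\omega)$ is ergodic and its
algebra is injective. The second theorem shows that there is no other restriction.

\begin{theorem}\label{thm:JK}
Let $G,\A,\alpha$ be as in Theorem \ref{thm:states}, and let $(\vN,\varphi,\sigma)$ be an ergodic
$W^*$-system with $\vN$ injective. There is an $\alpha$-cocycle $u$ with the following properties:
\begin{enumerate}[\rm (i)]
\item $\alpha^u$ has a unique invariant state $\omega$, and $W(\omega)\cong(\vN,\varphi,\sigma)$.
\item If $\sigma$ is free, then $\omega$ is faithful, that is, $\alpha^u$ is strictly ergodic.
\item If $\sigma$ is free and $\vN$ is of type {\rm III}, then there is a unital embedding
$\pi:\A\to\vN$ with weakly dense range such that $\omega=\varphi\circ\pi$ and
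$\sigma_g\circ\pi=\pi\circ\alpha^u_g$ for all $g\in G$.
\end{enumerate}
\end{theorem}

For a single automorphism the freeness in (iii) is automatic, and we obtain a necessary and
sufficient condition.

\begin{corollary}\label{cor:Z}
Let $\alpha$ be an aperiodic automorphism of a unital Kirchberg algebra $\A$, and let
$(\vN,\varphi,\sigma)$ be an ergodic $W^*$-system for $G=\Z$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\A$ can be embedded in $\vN$ as a weakly dense $\sigma$-invariant subalgebra, in such a way that
$\sigma|_\A$ is strictly ergodic and equals $\Ad u\circ\alpha$ for a unitary $u\in\A$.
\item $\vN$ is injective and of type {\rm III}.
\end{enumerate}
\end{corollary}

The third theorem treats all invariant states of a system at once.

\begin{theorem}\label{thm:universal}
Let $G,\A,\alpha$ be as in Theorem \ref{thm:states}, and let $\beta$ be any action of $G$ on a
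separable unital nuclear $C^*$-algebra $\B$. There are an $\alpha$-cocycle $u$ and a surjective
equivariant unital completely positive map $\Phi:(\A,\alpha^u)\to(\B,\beta)$ such that
\begin{enumerate}[\rm (i)]
\item $\psi\mapsto\psi\circ\Phi$ is an affine homeomorphism of $S(\B)$ onto a closed face of $S(\A)$,
and it maps $S(\B)^\beta$ onto $S(\A)^{\alpha^u}$,
\item $W(\psi\circ\Phi)\cong W(\psi)$ for every $\psi\in S(\B)^\beta$.
\end{enumerate}
\end{theorem}

\begin{remark}
In all three theorems, $u_g$ may be taken arbitrarily close to $1$ in norm for finitely many given $g$.
Every unital Kirchberg algebra carries an outer action of $G$ (see \cite[Theorem 1.1]{MS1}).
The case $G=\Z$, $\vN=\bbC$ of Theorem \ref{thm:JK} (i) therefore contains
\cite[Theorem 1.2]{MS2}.
\end{remark}

The proofs use neither K-theory nor classification.
For a suitable target $Y$, we apply the Baire category theorem to the space of pairs $(u,\Phi)$, where
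$u$ is a cocycle and $\Phi:(\A,\alpha^u)\to Y$ is an equivariant completely positive map.
This plan is modelled on the proof of Krieger's generator theorem by generic joinings,
due to Burton--Rothstein \cite{BR}. Baire category on spaces of cocycles is used in \cite{MV}.
Our averaging of isometries with orthogonal translates over F{\o}lner sets follows
Izumi--Matui \cite{IM} and Gabe--Szab\'o \cite[Section 3]{GS}.
The main new step is Proposition \ref{prop:key}. It approximates the F{\o}lner average of
an arbitrary map $\A\to Y$ by exactly equivariant maps, which are almost invertible
outside a projection that is small for all invariant states.

From now on $G$ is a countably infinite amenable group.
A Kirchberg algebra is a separable unital nuclear purely infinite simple $C^*$-algebra;
we do not assume the UCT.
An action is outer if each $g\neq1_G$ acts by an outer automorphism,
and an automorphism is aperiodic if it generates an outer action of $\Z$.
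We fix a Kirchberg algebra $\A$ and an outer action $\alpha$ of $G$ on it.

\section{Review of outer automorphisms and completely positive maps}

Operator systems are unital and norm closed, and we abbreviate ``unital completely positive'' to ucp.
A ucp map is {\it factorable}\/ if it is a composition of two ucp maps through a matrix algebra $M_k$.
Any finite dimensional $C^*$-algebra may be used in place of $M_k$, so factorable maps form a convex set.
An operator system is {\it nuclear}\/ if its identity map is a point-norm limit of factorable maps
(cf. \cite{HP}).

An injective von Neumann algebra $\vN$ is semidiscrete (see \cite[Section 9.3]{BO}).
That is, $\id_\vN$ is a point-$\sigma$-weak limit of maps $TS$, with $S:\vN\to M_k$ normal ucp and
$T:M_k\to\vN$ ucp.
If $\vN_*$ is separable, convex combinations give a sequence of such maps with
\begin{equation}\label{eq:semidiscrete}
\|\nu\circ T_nS_n-\nu\|\to0\qquad\text{for all }\nu\in\vN_* .
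\end{equation}

We use two elementary estimates. For a ucp map $\Psi$ on $\A$, a projection $q$ and $x\in\A$,
the Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\Psi(x)-\Psi((1-q)x(1-q))\|\le2\|x\|\,\|\Psi(q)\|^{1/2}.
\end{equation}
If $p_1,\dots,p_l$ are projections with $\|p_ip_j\|\le\kappa$ for $i\ne j$, then
\begin{equation}\label{eq:sum}
\|p_1+\dots+p_l\|=\|[p_ip_j]_{i,j}\|\le1+l\kappa .
\end{equation}

The next three lemmas are known.

\begin{lemma}[{Kirchberg, see \cite[Proposition 1.7]{KP}}]\label{lem:Kirchberg}
Every factorable ucp map $\A\to\A$ is a point-norm limit of maps $a\mapsto s^*as$
with $s\in\A$ an isometry.
\end{lemma}

\begin{lemma}[{Kishimoto \cite[Lemma 1.1]{Kishimoto}}]\label{lem:Kishimoto}
Let $\gamma$ be an outer action of $G$ on $\A$. Let $\Omega\subset\A$ and $L\subset G\setminus\{1_G\}$
be finite sets and $\eps>0$. Every nonzero projection $p\in\A$ dominates a nonzero projection $e$ with
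$\|ea\gamma_g(e)\|<\eps$ for $a\in\Omega$, $g\in L$.
\end{lemma}

The cited lemma gives, for one pair $(a,g)$, a positive $x\in p\A p$ of norm one with
$\|xa\gamma_g(x)\|$ arbitrarily small.
For small $\kappa>0$, take a nonzero projection $e$ in the hereditary subalgebra generated by
$(x-1+\kappa)_+$. Then $\|ex-e\|\le\kappa$, so $\|ea\gamma_g(e)\|$ is small.
This passes to subprojections, so the pairs $(a,g)$ can be treated one after another.

\begin{lemma}[{Connes \cite[Theorem 1.2.1]{Connes}}]\label{lem:Connes}
Let $\theta$ be a properly outer automorphism of a countably decomposable von Neumann algebra and $\eps>0$.
Every nonzero projection dominates a nonzero projection $f$ with $\|f\theta(f)\|\le\eps$.
\end{lemma}

We finally fix notation for averages. Enumerate $G=\{g_1,g_2,\dots\}$.
For a nonempty finite set $F\subset G$ put
\[
\delta_F(g)=\frac{|gF\triangle F|}{|F|},\qquad
r(F)=12\sum_{j\ge1}2^{-j}\delta_F(g_j)^{1/2},\qquad
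C_F=\max\{2^j\mid g_j\in F\}.
\]
By amenability, $r(F)$ can be made arbitrarily small.
For a ucp map $\Phi$ from an operator system with an action $\gamma$ to one with an action $\eta$,
define its average and its defect by
\[
\Phi_F=\frac1{|F|}\sum_{g\in F}\eta_g\Phi\gamma_g^{-1},\qquad
\dft(\Phi)=\sum_{j\ge1}2^{-j}\|\eta_{g_j}\Phi-\Phi\gamma_{g_j}\| .
\]
The norms here are operator norms of linear maps. For composable ucp maps $\Phi$ and $\Psi$,
the definitions give
\begin{equation}\label{eq:average}
\dft(\Phi_F)\le r(F),\quad
\|\Phi_F-\Phi\|\le C_F\dft(\Phi),\quad
\|(\Psi\Phi)_F-\Psi\Phi_F\|\le C_F\dft(\Psi).
\end{equation}

\section{Almost invariant unitaries in $\A$}

In this section $\gamma$ is an outer action of $G$ on $\A$, $\rho:\A\to\A$ is a factorable ucp map,
and $\omega$ is a state on $\A$.
We will implement $\rho_F$, outside a small projection, by an almost invariant unitary.

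\begin{lemma}\label{lem:isometries}
There are isometries $t_n\in\A$ such that, for all $a\in\A$ and $g\ne1_G$,
\[
t_n^*at_n\to\rho(a),\qquad t_n^*a\gamma_g(t_n)\to0,\qquad\omega(t_nt_n^*)\to0 .
\]
\end{lemma}
\begin{proof}
Write $\rho=TS$ with ucp maps $S:\A\to M_k$ and $T:M_k\to\A$, and let $E_{ij}$ be the matrix units of $M_k$.
The matrix $[T(E_{ij})]$ is positive, so $T(E_{ij})=\sum_{l=1}^kb_{li}^*b_{lj}$ for some $b_{li}\in\A$.
These are contractions because $T(1)=1$.
Fix finite sets $\Omega\subset\A$, $L\subset G\setminus\{1_G\}$ and $\eps>0$.

Choose nonzero $k\times k$ matrix units $e_{ij}$ in $\A$ and apply Lemma \ref{lem:Kirchberg} to the map
\[
a\longmapsto\sum_{i,j}S(a)_{ij}e_{ij}+\omega(a)\Bigl(1-\sum_ie_{ii}\Bigr).
\]
We get an isometry $s$ such that the elements $v_i=se_{i1}$ satisfy
\[
v_i^*v_j=\delta_{i,j}e_{11},\qquad\|v_i^*av_j-S(a)_{ij}e_{11}\|<\eps\quad(a\in\Omega).
\]
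By Lemma \ref{lem:Kishimoto} there is a nonzero projection $e\le e_{11}$ with
$\|ev_i^*a\gamma_g(v_je)\|<\eps$ for all $i,j$, $a\in\Omega$ and $g\in L$.
Since $e$ dominates arbitrarily many orthogonal nonzero projections, we may also assume that
$\sum_i\omega(v_iev_i^*)<\eps$.
Take isometries $r_1,\dots,r_k\in\A$ with orthogonal ranges under $e$, and put
\[
t=\sum_{i,l}v_ir_lb_{li}.
\]
Then $t^*t=\sum_{i,l}b_{li}^*b_{li}=1$ and $tt^*\le\sum_iv_iev_i^*$.
Expanding the products shows that $\|t^*at-\rho(a)\|\le k^4\eps$ and $\|t^*a\gamma_g(t)\|\le k^4\eps$
for $a\in\Omega$, $g\in L$. As $k$ is fixed and $\A$ is separable, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:unitaries}
Let $F\subset G$ be a nonempty finite set. There are self-adjoint unitaries $w_n$ and projections $q_n$ in $\A$
such that
\begin{enumerate}[\rm (i)]
\item $\limsup_n\|\gamma_g(w_n)-w_n\|\le12\,\delta_F(g)^{1/2}$ for $g\in G$,
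\item $\|(1-q_n)(w_naw_n-\rho_F(a))(1-q_n)\|\to0$ for $a\in\A$,
\item $\omega(q_n)\to0$, and $\limsup_n\|\sum_{g\in L}\gamma_g(q_n)\|\le|F|$ for every finite $L\subset G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $t_n$ from Lemma \ref{lem:isometries} for the state $|F|^{-1}\sum_{h\in F}\omega\circ\gamma_h$.
The isometries $\gamma_h(t_n)$, $h\in G$, have asymptotically orthogonal ranges. Hence
\begin{equation}\label{eq:l2}
\Bigl\|\sum_hc_h\gamma_h(t_n)\Bigr\|\longrightarrow\Bigl(\sum_h|c_h|^2\Bigr)^{1/2}
\end{equation}
for every finitely supported family of scalars $c_h$.
Put $x_n=|F|^{-1/2}\sum_{h\in F}\gamma_h(t_n)$.
Then $x_n^*ax_n\to\rho_F(a)$, and in particular $x_n^*x_n\to1$.
For large $n$ we thus have isometries $s_n=x_n|x_n|^{-1}$ with $\|s_n-x_n\|\to0$.
By \eqref{eq:l2}, $\|\gamma_g(s_n)-s_n\|\to\delta_F(g)^{1/2}$. Define
\[
q_n=s_ns_n^*,\qquad w_n=s_n(1-q_n)+(1-q_n)s_n^*+s_nq_ns_n^* .
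\]
The projections $1-q_n$, $s_n(1-q_n)s_n^*$ and $s_nq_ns_n^*$ have sum $1$.
The element $w_n$ is a self-adjoint unitary which exchanges the first two of them.
It is a signed sum of monomials in $s_n,s_n^*$ whose degrees add up to $12$, which gives (i).
Since $w_n(1-q_n)=s_n(1-q_n)$, we have (ii). Finally
\[
\|q_n-x_nx_n^*\|\to0,\qquad x_nx_n^*\le\sum_{h\in F}\gamma_h(t_nt_n^*),
\]
and $\limsup_n\|\sum_{g\in L}\gamma_{gh}(t_nt_n^*)\|\le1$ for each $h$ by \eqref{eq:sum}.
This gives (iii).
\end{proof}

\section{Equivariant completely positive maps on $\A$}

We will use targets of two kinds. Each is an operator system $Y$ equipped with an action $\eta$,
an auxiliary norm $|\cdot|\le\|\cdot\|$, and a weak$^*$ compact convex set $\Delta$ of invariant states.

\medskip
Case A: $\beta$ is an action of $G$ on a separable unital nuclear $C^*$-algebra $\B$. We put
\[
Y=\B,\qquad\eta=\beta,\qquad|y|=\|y\|,\qquad\Delta=S(\B)^\beta .
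\]

Case B: $X\subset B(H)$ is a separable nuclear operator system, and $(\vN,\varphi,\sigma)$ is an ergodic
$W^*$-system with $\vN$ injective. With a norm dense sequence $(\nu_j)$ of normal states on $\vN$, we put
\begin{gather*}
Y=\{y\in B(H)\vt\vN\mid(\id\otimes\nu)(y)\in X\text{ for all }\nu\in\vN_*\},\qquad\eta=\id\otimes\sigma,\\
|y|=\sum_{j\ge1}2^{-j}\|(\id\otimes\nu_j)(y)\|,\qquad
\Delta=\{\psi\otimes\varphi\mid\psi\in S(X)\}.
\end{gather*}
Here $\psi\otimes\varphi$ means $\psi\circ(\id\otimes\varphi)$.
The space $Y$ is a $(1\otimes\vN)$-bimodule containing the algebraic tensor product $X\odot\vN$.
A bounded sequence satisfies $|y_n|\to0$ if and only if $\|(\id\otimes\nu)(y_n)\|\to0$ for all $\nu\in\vN_*$.
For $X=\bbC$ we get $Y=\vN$, with the $\sigma$-weak topology on bounded sets.

\medskip
In both cases, each $\eta_g$ is $|\cdot|$-continuous on bounded sets, and so is the function
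\[
m(y)=\max_{\chi\in\Delta}\chi(y),\qquad y=y^*\in Y .
\]
Fix a dense sequence $(a_i)$ in the unit ball of $\A$.
Let $\cU$ be the set of ucp maps $\A\to Y$ with the metric $\sum_i2^{-i}|\Phi(a_i)-\Psi(a_i)|$,
which describes pointwise $|\cdot|$-convergence.

\begin{lemma}\label{lem:target}
The metric space $\cU$ is complete. There are factorable ucp maps $\Theta_n:Y\to Y$ with
$|\Theta_n(y)-y|\to0$ for all $y\in Y$. In Case B they may be chosen with ranges in $X\odot\vN$.
\end{lemma}
\begin{proof}
Only Case B needs a proof. A Cauchy sequence $(\Phi_n)$ has a point-$\sigma$-weak cluster point
$\Phi:\A\to B(H)\vt\vN$, which is ucp.
Each sequence $(\id\otimes\nu)\Phi_n(a)$ is norm Cauchy in $X$, so it converges in norm to
$(\id\otimes\nu)\Phi(a)$. Hence $\Phi\in\cU$ and $\Phi_n\to\Phi$.

Take $S_n,T_n$ as in \eqref{eq:semidiscrete}, and ucp factorizations $T_n'S_n'\to\id_X$ through matrix algebras.
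As $S_n:\vN\to M_k$ is normal, $\id\otimes S_n$ maps $Y$ into $X\otimes M_k$.
Put $\Theta_n=(T_n'\otimes T_n)(S_n'\otimes\id)(\id\otimes S_n)$. Then
\[
(\id\otimes\nu)\Theta_n(y)=T_n'S_n'\bigl((\id\otimes\nu T_nS_n)(y)\bigr)\longrightarrow(\id\otimes\nu)(y)
\]
in norm for every $\nu\in\vN_*$.
\end{proof}

We first show that $Y$ is approximately an equivariant retract of $\A$.

\begin{lemma}\label{lem:retract}
Let $\gamma$ be an outer action on $\A$, and $Y_0$ a countable subset of the unit ball of $Y$.
There are factorable ucp maps $\Psi_n:\A\to Y$ and $\Lambda_n:Y\to\A$ such that
$\dft(\Psi_n)\to0$, $\dft(\Lambda_n)\to0$, and $|\Psi_n\Lambda_n(y)-y|\to0$ for $y\in Y_0$.
\end{lemma}
\begin{proof}
Fix a finite set $Y_1\subset Y_0$ and $\eps>0$.
Choose $F$ with $r(F)<\eps$, and then $L$ with $C_Fr(L)<\eps$.
By Lemma \ref{lem:target} and the continuity of the maps $\eta_g$, there are ucp maps
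$S:Y\to M_k$ and $T:M_k\to Y$ with
\begin{equation}\label{eq:TS}
|((TS)_L)_F(y)-y|<\eps\qquad(y\in Y_1).
\end{equation}
Let $\kappa=\eps/(4|L|)$. Every nonzero corner of $\A$ contains a copy of $M_k$.
So Lemma \ref{lem:Kishimoto} gives an embedding $\iota:M_k\to\A$ such that $e=\iota(1)$ satisfies
$\|e\gamma_g(e)\|<\kappa$ for $g\in L^{-1}L\setminus\{1_G\}$.
Extend $\iota^{-1}$ to a ucp map $R_0:e\A e\to M_k$ by Arveson's theorem, and put $R(a)=R_0(eae)$.
The element $h=\sum_{g\in L}\gamma_g(e)$ has $1\le\|h\|\le1+|L|\kappa$ by \eqref{eq:sum}.
With any state $\chi$ on $Y$, define a factorable ucp map $\Gamma:Y\to\A$ by
\[
\Gamma(y)=\frac1{\|h\|}\sum_{g\in L}\gamma_g\,\iota S\,\eta_g^{-1}(y)+\chi(y)\Bigl(1-\frac h{\|h\|}\Bigr).
\]
Compressing $\gamma_g^{-1}\Gamma(y)$ by $e$, we find that
$\|R\gamma_g^{-1}\Gamma-S\eta_g^{-1}\|\le4|L|\kappa=\eps$ for $g\in L$.

Now put $\Psi=(TR)_L$ and $\Lambda=\Gamma_F$. Both are factorable and have defect less than $\eps$.
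The last estimate gives $\|\Psi\Gamma-(TS)_L\|\le\eps$, and \eqref{eq:average} gives
$\|\Psi\Lambda-(\Psi\Gamma)_F\|\le C_Fr(L)<\eps$.
Together with \eqref{eq:TS}, these yield $|\Psi\Lambda(y)-y|<3\eps$ for $y\in Y_1$.
\end{proof}

Let $Z(\alpha)$ be the set of $\alpha$-cocycles with the complete metric
$d(u,v)=\sum_j2^{-j}\|u_{g_j}-v_{g_j}\|$. The space we are interested in is
\[
\cE=\{(u,\Phi)\in Z(\alpha)\times\cU\mid\Phi\alpha^u_g=\eta_g\Phi\text{ for all }g\in G\}.
\]
It is closed in $Z(\alpha)\times\cU$, and hence is a complete metric space.
It contains $(1,\omega(\cdot)1)$ for each $\omega\in S(\A)^\alpha$.
A property is {\it generic}\/ if it holds on a dense $G_\delta$ subset of $\cE$.
Countably many generic properties hold simultaneously for some pair $(u,\Phi)$ with $d(u,1)$
arbitrarily small.

\begin{proposition}\label{prop:key}
Let $u\in Z(\alpha)$ and $\Phi\in\cU$ be arbitrary. Let $F\subset G$ be a nonempty finite set, and form
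$\Phi_F$ with respect to $\alpha^u$. Let $Y_0$ be a countable subset of the unit ball of $Y$.
Then there are pairs $(u^n,\Phi_n)\in\cE$, ucp maps $\Lambda_n:Y\to\A$ and projections $q_n\in\A$ such that,
with $\gamma^n=\alpha^{u^n}$,
\begin{enumerate}[\rm (a)]
\item $\limsup_nd(u^n,u)\le r(F)$, and $\Phi_n\to\Phi_F$ in $\cU$,
\item $|\Phi_n(q_n)|\to0$, and $|\Phi_n\Lambda_n(y)-y|\to0$ for $y\in Y_0$,
\item $\|(1-q_n)(a-\Lambda_n\Phi_F(a))(1-q_n)\|\to0$ for $a\in\A$,
\item $\|\gamma^n_g\Lambda_n-\Lambda_n\eta_g\|\to0$ for $g\in G$, and
$\limsup_n\|\sum_{g\in L}\gamma^n_g(q_n)\|\le|F|$ for every finite $L\subset G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Step 1: {\it The proposition holds if the condition $(u^n,\Phi_n)\in\cE$ is weakened to
$\dft(\Phi_n)\to0$, where the defect of $\Phi_n$ refers to $\gamma^n$.}

We may assume that $Y_0$ contains all $\Phi_F(a_i)$.
Apply Lemma \ref{lem:retract} to the outer action $\gamma=\alpha^u$, and call the resulting maps
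$\Psi_n$ and $\Lambda_n'$.
Since $\Psi_n$ factors through a matrix algebra $M_{k_n}$, there is a state $\omega_n$ on $\A$ with
$\|\Psi_n(x)\|\le k_n\omega_n(x)$ for $x\ge0$.
For each $n$, apply Lemma \ref{lem:unitaries} to the factorable map $\Lambda_n'\Phi$ and the state $\omega_n$,
and select a sufficiently late term of the sequence it provides.
We obtain self-adjoint unitaries $w_n$ and projections $q_n'$ such that
\begin{gather*}
\limsup_n\|\gamma_g(w_n)-w_n\|\le12\,\delta_F(g)^{1/2},\qquad
\limsup_n\Bigl\|\sum_{g\in L}\gamma_g(q_n')\Bigr\|\le|F|,\\
\|\Psi_n(q_n')\|\to0,\qquad
\|(1-q_n')(w_naw_n-(\Lambda_n'\Phi)_F(a))(1-q_n')\|\to0
\end{gather*}
for all $g$, $L$ and $a$. By \eqref{eq:average}, $\|(\Lambda_n'\Phi)_F-\Lambda_n'\Phi_F\|\to0$. Put
\[
u^n_g=w_nu_g\alpha_g(w_n),\quad\Phi_n=\Psi_n\circ\Ad w_n,\quad
\Lambda_n=\Ad w_n\circ\Lambda_n',\quad q_n=w_nq_n'w_n .
\]
Then $\gamma^n_g=\Ad w_n\circ\gamma_g\circ\Ad w_n$ and $\|u^n_g-u_g\|=\|\gamma_g(w_n)-w_n\|$.
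This gives $\dft(\Phi_n)\to0$, the first half of (a), and (b), (c), (d).
Since $\|\Phi_n(q_n)\|\to0$, (c) and \eqref{eq:CS} show that
$\|\Phi_n(a_i)-\Phi_n\Lambda_n\Phi_F(a_i)\|\to0$. So (b) implies $\Phi_n\to\Phi_F$.

\medskip
Step 2: {\it For every $\eps>0$ there is $\delta>0$ with the following property.
Let $v\in Z(\alpha)$, let $\Psi\in\cU$ have defect less than $\delta$ with respect to $\alpha^v$,
and let $\Omega$ be a finite subset of the unit ball of $\A$.
Then there is $(v',\Psi')\in\cE$ with $d(v',v)\le\eps$ and $|\Psi'(a)-\Psi(a)|\le\eps$ for $a\in\Omega$.}

Choose finite sets $F_l$ with $r(F_l)<2^{-l}\eps$ for $l\ge1$.
Put $\delta_l=2^{-l}\eps/C_{F_l}$ and $\delta=\delta_1$. Note that $\delta$ does not depend on $\Omega$.
Start with $(v^1,\Psi^1)=(v,\Psi)$, and suppose that $\Psi^l$ has defect less than $\delta_l$
with respect to $\alpha^{v^l}$.
Then $\|(\Psi^l)_{F_l}-\Psi^l\|<2^{-l}\eps$ by \eqref{eq:average}.
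So Step 1, applied to $v^l$, $\Psi^l$ and $F_l$, gives a pair $(v^{l+1},\Psi^{l+1})$ of defect less than
$\delta_{l+1}$ with
\[
d(v^{l+1},v^l)<2^{-l}\eps,\qquad
|\Psi^{l+1}(a)-\Psi^l(a)|<2^{-l}\eps\quad(a\in\Omega\cup\{a_1,\dots,a_l\}).
\]
By completeness these pairs converge to some $(v',\Psi')$, which satisfies the required estimates.
As $\delta_l\to0$ and $\alpha^{v^l}_g(a)\to\alpha^{v'}_g(a)$ in norm, the limit belongs to $\cE$.

\medskip
Step 3: Write $Y_0=\{y_1,y_2,\dots\}$. The defects in Step 1 tend to $0$.
So there are $\eps_n\to0$ such that, for all large $n$, Step 2 applies to $(u^n,\Phi_n)$ with $\eps=\eps_n$ and
\[
\Omega=\{q_n,\ a_1,\dots,a_n,\ \Lambda_n(y_1),\dots,\Lambda_n(y_n)\}.
\]
Replace $(u^n,\Phi_n)$ by the resulting element of $\cE$, keeping $\Lambda_n$ and $q_n$.
Properties (a) and (b) persist by the choice of $\Omega$, and (c) is unaffected.
For each $g$, the norm of the change in $\gamma^n_g$ tends to $0$, so (d) persists as well.
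\end{proof}

Since $r(F)$ can be arbitrarily small, part (a) gives the following criterion.

\begin{corollary}\label{cor:criterion}
Let $\cV\subset\cU$ be open. Suppose that for every $(u,\Phi)\in\cE$ and every nonempty finite $F\subset G$,
there are $\Phi^n\in\cU$ with $\Phi^n\to\Phi$ and $(\Phi^n)_F\in\cV$ for large $n$.
Then $\{(u,\Phi)\in\cE\mid\Phi\in\cV\}$ is open and dense in $\cE$.
\end{corollary}
\begin{proof}
We have $(\Phi^n)_F\to\Phi_F=\Phi$. Apply Proposition \ref{prop:key} (a) to $u$, $\Phi^n$ and $F$ for a large $n$.
\end{proof}

\begin{corollary}\label{cor:range}
Let $y$ belong to the unit ball of $Y$. For generic $(u,\Phi)$, the element $y$ lies in the
$|\cdot|$-closure of the image under $\Phi$ of the unit ball of $\A$.
\end{corollary}
\begin{proof}
For $\eps>0$, the existence of a contraction $a$ with $|\Phi(a)-y|<\eps$ is an open condition.
It is dense by Proposition \ref{prop:key} (a), (b), with $a=\Lambda_n(y)$, because $\Phi_F=\Phi$
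for $(u,\Phi)\in\cE$.
\end{proof}

\section{Invariant states}

In this section we identify the invariant states of a generic pair and prove Theorem \ref{thm:states}.

\begin{proposition}\label{prop:invariant}
For generic $(u,\Phi)$ we have $S(\A)^{\alpha^u}=\{\chi\circ\Phi\mid\chi\in\Delta\}$.
\end{proposition}

In Case B, the system $Y$ usually has invariant states outside $\Delta$, and the next lemma serves to discard them.
It plays the role of the density of uniform functions in the proof of the Jewett--Krieger theorem
by Hansel--Raoult \cite{HR}.

\begin{lemma}\label{lem:uniform}
Let $y=y^*\in Y$, let $Y_1\subset Y$ be finite and $\eps>0$. There is a ucp map $\Theta:Y\to Y$ such that
$|\Theta(y')-y'|<\eps$ for $y'\in Y_1$, and
\begin{equation}\label{eq:uniform}
\chi(\Theta(y))<m(y)+\eps
\end{equation}
for every $\eta$-invariant state $\chi$ on $Y$.
\end{lemma}
\begin{proof}
In Case A take $\Theta=\id$. In Case B, let $\mathcal{C}$ be the convex set of ucp maps $Y\to Y$
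satisfying the first condition.
We first fix one invariant state $\chi$ and find $\Theta\in\mathcal{C}$ satisfying \eqref{eq:uniform}.

By Lemma \ref{lem:target} there is $\Theta'\in\mathcal{C}$ with range in $X\odot\vN$ and
$m(\Theta'(y))<m(y)+\eps$. Write $\Theta'(y)=\sum_{i=1}^kx_i\otimes z_i$ with $x_i\ge0$.
The positive functionals $f_i=\chi(x_i\otimes\,\cdot\,)$ on $\vN$ are $\sigma$-invariant,
and so are their normal parts. By ergodicity, the normal part of $f_i$ is $c_i\varphi$ for some $c_i\ge0$.
By \cite[Theorem III.3.8]{Takesaki}, every nonzero projection of $\vN$ dominates a nonzero projection
on which the singular parts of all $f_i$ vanish.
The partial sums of a maximal orthogonal family of such projections form a sequence $e_n\nearrow1$
on which the singular parts vanish. Define normal ucp maps on $\vN$ by
\[
\theta_n(z)=e_nze_n+\varphi(z)(1-e_n)=\varphi(z)1+e_n(z-\varphi(z)1)e_n .
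\]
They converge to the identity point-$\sigma$-weakly, so $(\id\otimes\theta_n)\Theta'\in\mathcal{C}$ for large $n$.
Moreover
\[
f_i(\theta_n(z_i))=f_i(1)\varphi(z_i)+c_i\varphi\bigl(e_n(z_i-\varphi(z_i)1)e_n\bigr)
\longrightarrow f_i(1)\varphi(z_i).
\]
With $\psi=\chi(\,\cdot\otimes1)\in S(X)$, it follows that
\[
\chi\bigl((\id\otimes\theta_n)\Theta'(y)\bigr)\longrightarrow(\psi\otimes\varphi)(\Theta'(y))<m(y)+\eps .
\]
This settles the case of one state $\chi$.

By compactness there are $\Theta_1,\dots,\Theta_l\in\mathcal{C}$ such that each invariant state satisfies
\eqref{eq:uniform} for one of them.
The vectors $(\chi(\Theta_i(y))-m(y)-\eps)_{i=1}^l$, with $\chi$ invariant, then form a compact convex subset of
$\R^l$ disjoint from $[0,\infty)^l$.
A separating hyperplane gives a convex combination of the $\Theta_i$ which satisfies \eqref{eq:uniform}
for all invariant $\chi$.
\end{proof}

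\begin{proof}[Proof of Proposition \ref{prop:invariant}]
For $a=a^*\in\A$ and $\eps>0$ put
\[
\cE(a,\eps)=\{(u,\Phi)\in\cE\mid\omega(a)<m(\Phi(a))+\eps\text{ for all }\omega\in S(\A)^{\alpha^u}\}.
\]
If $u^n\to u$, then cluster points of $\alpha^{u^n}$-invariant states are $\alpha^u$-invariant.
Hence $\cE(a,\eps)$ is open.

To prove density, take $(u,\Phi)\in\cE$ and $F$ with $r(F)$ small.
The element $y=|F|^{-1}\sum_{g\in F}\eta_g^{-1}\Phi(a)$ satisfies $m(y)=m(\Phi(a))$.
For any ucp map $\Theta$ on $Y$ and any invariant state $\chi$ on $Y$, we have
$\chi((\Theta\Phi)_F(a))=\chi(\Theta(y))$.
By Lemma \ref{lem:uniform} and the continuity of $m$, we can therefore choose $\Theta$ so that
$\Phi'=(\Theta\Phi)_F$ is as close to $\Phi$ as we wish, and
\begin{equation}\label{eq:allinv}
\chi(\Phi'(a))<m(\Phi'(a))+\eps\quad\text{for every invariant state $\chi$ on $Y$.}
\end{equation}
Apply Proposition \ref{prop:key} to $u$, $\Theta\Phi$ and $F$.
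Let $\omega_n$ be a $\gamma^n$-invariant state with the largest value at $a$.
By (d), $\limsup_n\omega_n(q_n)\le|F|/|L|$ for every nonempty finite $L$.
Since $G$ is infinite, $\omega_n(q_n)\to0$. So (c) and \eqref{eq:CS} give
\[
\omega_n(a)-\omega_n\Lambda_n(\Phi'(a))\to0 .
\]
By (d) again, all cluster points of the states $\omega_n\circ\Lambda_n$ are $\eta$-invariant.
Thus \eqref{eq:allinv} and (a) give
\[
\limsup_n\omega_n(a)<m(\Phi'(a))+\eps=\lim_nm(\Phi_n(a))+\eps .
\]
Hence $(u^n,\Phi_n)\in\cE(a,\eps)$ for large $n$, and these pairs are close to $(u,\Phi)$ by (a).

Intersect the sets $\cE(a,1/k)$ over $k\ge1$ and a dense sequence of self-adjoint elements $a$.
For a pair in the intersection, every invariant state $\omega$ satisfies
$\omega(a)\le\max_{\chi\in\Delta}\chi(\Phi(a))$ for all self-adjoint $a$.
By the Hahn--Banach theorem, $\omega$ belongs to the compact convex set $\{\chi\circ\Phi\mid\chi\in\Delta\}$.
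The other inclusion follows from the equivariance of $\Phi$.
\end{proof}

Faithfulness of a state cannot be tested on a countable dense set of positive elements.
We will derive it from a norm condition on $\Phi$, which can be so tested.

\begin{proposition}\label{prop:faithful}
In Case B, assume that $\sigma$ is free. For generic $(u,\Phi)$, all the states $\chi\circ\Phi$
with $\chi\in\Delta$ are faithful.
\end{proposition}
\begin{proof}
For $a\ge0$ and $\eps>0$, let $\cV(a,\eps)$ be the set of $\Phi\in\cU$ such that
$(\id\otimes\nu)\Phi(a)\ge c1$ for some normal state $\nu$ and some $c>\|a\|-\eps$. It is open.
We check the hypothesis of Corollary \ref{cor:criterion}.

Let $(u,\Phi)\in\cE$ and $F$ be given, and take a state $\omega$ with $\omega(a)=\|a\|$.
Repeated use of Lemma \ref{lem:Connes} gives nonzero projections $f_n\in\vN$ with
$\|f_n\sigma_g(f_n)\|\to0$ for all $g\ne1_G$.
By \eqref{eq:sum}, $\limsup_n|L|\varphi(f_n)\le1$ for every finite $L\subset G$. Hence $\varphi(f_n)\to0$.
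Put
\[
c_n=\Bigl\|\sum_{g\in F}\sigma_g^{-1}(f_n)\Bigr\|^{-1},\qquad
k_n=\Bigl(1-c_n\sum_{g\in F}\sigma_g^{-1}(f_n)\Bigr)^{1/2}.
\]
Then $c_n\to1$, and $k_n\to1$ $\sigma$-strongly. Define $\Phi^n\in\cU$ by
\[
\Phi^n(b)=(1\otimes k_n)\Phi(b)(1\otimes k_n)
+c_n\sum_{g\in F}\omega(\alpha^u_g(b))\,1\otimes\sigma_g^{-1}(f_n).
\]
Since $\|\nu(k_n\cdot k_n)-\nu\|\to0$ for $\nu\in\vN_*$, we have $\Phi^n\to\Phi$.
For $g\in F$, keeping only the summand indexed by $g$ gives
$\eta_g\Phi^n(\alpha^u_{g^{-1}}(a))\ge c_n\|a\|\,1\otimes f_n$.
So $(\Phi^n)_F(a)\ge c_n\|a\|\,1\otimes f_n$.
A normal state supported on $f_n$ shows that $(\Phi^n)_F\in\cV(a,\eps)$ for large $n$.

Thus a generic $\Phi$ lies in $\cV(a,1/k)$ for all $k$ and all $a$ in a dense sequence of positive elements.
For $\psi\in S(X)$, define a unital positive map $\Phi^\psi:\A\to\vN$ by
$\nu(\Phi^\psi(a))=\psi((\id\otimes\nu)\Phi(a))$ for $\nu\in\vN_*$.
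We have $\|\Phi^\psi(a)\|\ge\|a\|$ for $a$ in the dense sequence, and by continuity for all $a\ge0$.
As $\varphi$ is faithful, $(\psi\otimes\varphi)(\Phi(a))=\varphi(\Phi^\psi(a))>0$ for every nonzero $a\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:states}]
(i) $\Rightarrow$ (iii): Let $K=S(X)$. Use Case B, with $\sigma$ the Bernoulli shift on
$\vN=L^\infty(\{0,1\}^G)$ for the uniform product measure. It is free and ergodic because $G$ is infinite.
By Propositions \ref{prop:invariant} and \ref{prop:faithful}, for generic $(u,\Phi)$ the continuous affine map
\[
S(X)\ni\psi\longmapsto(\psi\otimes\varphi)\circ\Phi\in S(\A)^{\alpha^u}
\]
is surjective and all its values are faithful.
Apply Corollary \ref{cor:range} to $x\otimes1$, for $x$ in a dense sequence of the unit ball of $X$.
It shows that $(\id\otimes\varphi)\Phi(\A)$ is generically dense in $X$, so the map is also injective.

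(iii) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (i): Let $\vM$ be the fixed point algebra of $\beta$ in $\B^{**}$.
Averaging with a two-sided invariant mean on $G$ defines a conditional expectation $P:\B^{**}\to\vM$.
It satisfies $P\beta_g=P$, and $f\circ P=f$ for each invariant $f\in\B^*$.
Since $\B^{**}$ is injective, $\vM$ is injective and hence semidiscrete.
Let $X$ be the norm closure of $P(\B)$, a separable operator system.
For $f\in X^*$, the functional $\tilde f=f\circ P|_\B$ is invariant, and its normal extension
to $\B^{**}$ restricts to $f$ on $X$.
Hence $f\mapsto\tilde f$ is an affine homeomorphism of $S(X)$ onto $S(\B)^\beta$.

It remains to see that $X$ is nuclear.
Approximate $\id_\vM$ point-$\sigma$-weakly by ucp factorizations $TS$ through matrix algebras.
Each $T:M_k\to\vM\subset\B^{**}$ is a point-$\sigma$-weak limit of ucp maps $T':M_k\to\B$
(see the proof of \cite[Proposition 2.3.8]{BO}).
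For $x\in X$ and $f\in X^*$, the number $f(PT'S(x))=\tilde f(T'S(x))$ then approximates $\tilde f(x)=f(x)$.
So $\id_X$ lies in the point-weak closure of the factorable maps.
By convexity it lies in their point-norm closure.

Finally let $K$ be a metrizable Choquet simplex, and let $X\subset C(K)$ be the operator system of
continuous affine functions, so that $S(X)=K$.
By \cite[Theorem 5.2]{LL}, $X$ is the closure of an increasing union of subsystems, each unitally order
isomorphic to some $\bbC^k$.
The corresponding positive map $\bbC^k\to X$ is ucp, and extending the $k$ coordinate states
gives a ucp left inverse. Hence $X$ is nuclear.
\end{proof}

\section{The $W^*$-systems of invariant states}

In this section, either $Y=\B$ as in Case A, or $Y=\vN$ as in Case B with $X=\bbC$.
We put $(\vM,\Sigma)=(\B^{**},S(\B))$ in the first case and $(\vM,\Sigma)=(\vN,\{\varphi\})$ in the second.
Thus $\Sigma$ is a faithful family of normal states on $\vM$.
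Each $\Phi\in\cU$ has a normal extension $\bar\Phi:\A^{**}\to\vM$.
Its support $s$ is the supremum of the supports of the states $\nu\circ\Phi$, $\nu\in\Sigma$.
We have $\bar\Phi(x)=\bar\Phi(sxs)$, and $\bar\Phi$ is faithful on $s\A^{**}s$.

\begin{proposition}\label{prop:iso}
For generic $(u,\Phi)$, the map $\bar\Phi$ restricts to a $*$-isomorphism of $s\A^{**}s$ onto $\vM$.
\end{proposition}
\begin{proof}
For a contraction $a\in\A$ and $\eps>0$, consider the pairs $(u,\Phi)\in\cE$ for which some projection
$p\in\A$ satisfies
\begin{equation}\label{eq:mult}
\sup_{\nu\in\Sigma}\nu(\Phi(1-p))<\eps,\qquad
\sup_{\nu\in\Sigma}\nu\bigl(\Phi(a^*pa)-\Phi(a)^*\Phi(a)\bigr)<\eps .
\end{equation}
They form an open set. When $Y=\vN$, this uses the $\sigma$-weak lower semicontinuity of
$y\mapsto\varphi(y^*y)$.

To prove density, take $(u,\Phi)\in\cE$ and $F$ with $r(F)$ small. Put $y=\Phi(a)$ and apply
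Proposition \ref{prop:key} with $y^*y\in Y_0$. Write $p_n=1-q_n$. By (c) and the Schwarz inequality,
\[
p_na^*p_nap_n\le p_n\Lambda_n(y^*y)p_n+o(1)1 .
\]
By (b), $\sup_{\nu\in\Sigma}\nu(\Phi_n(q_n))\to0$.
Using \eqref{eq:CS}, then (b), and then $\Phi_n\to\Phi$, we get, uniformly in $\nu\in\Sigma$,
\[
\nu\Phi_n(a^*p_na)\le\nu\Phi_n\Lambda_n(y^*y)+o(1)=\nu(y^*y)+o(1)
\le\nu(\Phi_n(a)^*\Phi_n(a))+o(1).
\]
So $(u^n,\Phi_n)$ satisfies \eqref{eq:mult} for large $n$.

Hence, for a generic pair and each $a=a_i$, there are projections $p_k$ satisfying \eqref{eq:mult} with
$\eps=1/k$. We work in the universal representation of $\A$.
The first inequality implies that $(1-p_k)s(\nu\circ\Phi)\to0$ strongly for each $\nu\in\Sigma$,
and therefore $p_ks\to s$ strongly. For any vector $\zeta$ we then have
\[
\|p_k\zeta\|\,\|s\zeta\|\ge|\langle\zeta,p_ks\zeta\rangle|\longrightarrow\|s\zeta\|^2,
\]
so that $\liminf_k\|p_k\zeta\|\ge\|s\zeta\|$. The second inequality now gives
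\[
\nu\bar\Phi(a^*sa)\le\liminf_k\nu\Phi(a^*p_ka)\le\nu(\Phi(a)^*\Phi(a))\qquad(\nu\in\Sigma).
\]
The outer inequality extends to all $a\in\A$ by continuity and scaling.
For $x=sas$ it says that $\bar\Phi(x^*x)-\bar\Phi(x)^*\bar\Phi(x)$, which is positive,
is annihilated by $\Sigma$. So this element is zero, and $s\A s$ lies in the multiplicative domain of $\bar\Phi$.
By normality, $\bar\Phi$ is a $*$-homomorphism on $s\A^{**}s$. It is injective because it is faithful.
Its range is $\sigma$-weakly closed and contains $\Phi(\A)$.
The unit ball of $Y$ is $|\cdot|$-separable, so $\Phi(\A)$ is generically $\sigma$-weakly dense in $\vM$
by Corollary \ref{cor:range}.
\end{proof}

Since $\Phi$ is equivariant, $s$ is $\alpha^u$-invariant and the above isomorphism is equivariant.
For a normal state $\chi$ on $\vM$, it sends $s(\chi\circ\Phi)$ to the support of $\chi$.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
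Take a generic pair in Case A. By Corollary \ref{cor:range}, $\Phi$ maps the unit ball of $\A$ onto a
dense subset of the unit ball of $\B$. So $\Phi$ is surjective, and $\psi\mapsto\psi\circ\Phi$ is an affine
homeomorphism of $S(\B)$ onto a compact set.
By Proposition \ref{prop:iso}, this set is the face $\{\omega\in S(\A)\mid\omega(s)=1\}$.
Proposition \ref{prop:invariant} completes the proof of (i).
Cutting the isomorphism $s\A^{**}s\cong\B^{**}$ by the supports of $\psi\circ\Phi$ and $\psi$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JK} (i) and (ii)]
Take a generic pair in Case B with $X=\bbC$.
By Proposition \ref{prop:invariant}, $\omega=\varphi\circ\Phi$ is the only invariant state.
Its support is $s$, so $W(\omega)\cong(\vN,\varphi,\sigma)$ by Proposition \ref{prop:iso}.
If $\sigma$ is free, then $\omega$ is faithful by Proposition \ref{prop:faithful}.
\end{proof}

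\section{Weakly dense embeddings in type III algebras}

We keep $Y=\vN$. We will show that a generic $\Phi$ is itself multiplicative
when $\sigma$ is free and $\vN$ is of type III.
The central support of a projection $p\in\vN$ is denoted by $c(p)$.

\begin{lemma}\label{lem:wandering}
If $\sigma$ is free and $\vN$ is of type {\rm III}, then there are isometries $t_n\in\vN$ such that
$\|t_n^*\sigma_g(t_n)\|\to0$ for $g\ne1_G$, and $\varphi(t_nt_n^*)\to0$.
\end{lemma}
\begin{proof}
The second property follows from the first by \eqref{eq:sum}, since $G$ is infinite.
Every projection of central support $1$ is the range projection of an isometry.
So it suffices to prove the following, and to apply it repeatedly:
if $\theta$ is properly outer, $c(p)=1$ and $\eps>0$, then there is a projection $f\le p$ with $c(f)=1$ and
$\|f\theta(f)\|\le\eps$. For a factor this is Lemma \ref{lem:Connes}.

For the general case, we first claim that any two projections $p_1,p_2$ have orthogonal subprojections
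$p_1',p_2'$ with $c(p_i')=c(p_i)$.
By exhausting $c(p_1)c(p_2)$ with central projections, it is enough to find orthogonal subprojections with
$c(p_1')c(p_2')\ne0$ whenever $c(p_1)c(p_2)\ne0$. This is trivial if $p_1p_2=0$.
Otherwise let $q$ be the support of $p_2p_1p_2$. The algebra $q\vN q$ is not abelian.
So a maximal abelian subalgebra of it containing $p_2p_1p_2$ contains a projection $p_2'$ which is not central
in $q\vN q$. Then $c(p_2')c(q-p_2')\ne0$.
Let $p_1'$ be the range projection of $p_1(q-p_2')$. It is equivalent to $q-p_2'$, and it is orthogonal to
$p_2'$ because $p_2'p_1(q-p_2')=0$. This proves the claim.

Let $z_1$ be a maximal central projection with $z_1\theta(z_1)=0$. Put
\[
z_2=\theta(z_1),\qquad z_3=\theta^{-1}(z_1)(1-z_2),\qquad z_0=1-z_1-z_2-z_3 .
\]
Then $z_i\theta(z_i)=0$ for $i=1,2,3$. By maximality, $\theta$ fixes every central projection below $z_0$.
Lemma \ref{lem:Connes} and a maximal centrally orthogonal family therefore give $f_0\le pz_0$ with
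$c(f_0)=z_0$ and $\|f_0\theta(f_0)\|\le\eps$.
For $i=1,2,3$ start with $f_i=pz_i$.
Apply the claim in turn to the six pairs $f_i,\theta(f_j)$ with $i\ne j$, shrinking $f_i$ and $f_j$ each time.
We arrive at projections with $c(f_i)=z_i$ and $f_i\theta(f_j)=0$ for all $i,j\in\{1,2,3\}$.
Then $f=f_0+f_1+f_2+f_3$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:hom}
If $\sigma$ is free and $\vN$ is of type {\rm III}, then $\Phi$ is a $*$-homomorphism for generic $(u,\Phi)$.
\end{proposition}
\begin{proof}
For $a\in\A$ and $\eps>0$, the set
\[
\cV(a,\eps)=\{\Phi\in\cU\mid\varphi(\Phi(a^*a))<\varphi(\Phi(a)^*\Phi(a))+\eps\}
\]
is open. A map in all $\cV(a_i,1/k)$ is multiplicative, by the Schwarz inequality and the faithfulness of
$\varphi$. So it suffices to check the hypothesis of Corollary \ref{cor:criterion} for $\cV(a,\eps)$.
Let $(u,\Phi)\in\cE$ and $F$ be given, and put $\gamma=\alpha^u$.

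Represent $\vN$ on $L^2=L^2(\vN,\varphi)$ with cyclic vector $\xi$, and define unitaries $v_g$ by
$v_gx\xi=\sigma_g(x)\xi$.
Let $\Phi=V^*\pi_0(\cdot)V$ be the Stinespring dilation on the separable Hilbert space
$\fH=\A\otimes_\Phi L^2$. The formulas
\[
U_g(b\otimes\zeta)=\gamma_g(b)\otimes v_g\zeta,\qquad
\lambda(x')(b\otimes\zeta)=b\otimes x'\zeta\quad(x'\in\vN')
\]
define a unitary representation $U$ of $G$, and a normal representation $\lambda$ of $\vN'$ commuting with
$\pi_0(\A)$ (see \cite[Theorem 1.3.1]{Arveson}). Put
\[
\mathcal{I}=\{R\in B(\fH,L^2)\mid R\lambda(x')=x'R\text{ for all }x'\in\vN'\}.
\]
Then $V^*\in\mathcal{I}$, $\vN\mathcal{I}\subset\mathcal{I}$, $v_g\mathcal{I}U_g^*=\mathcal{I}$ and
$\mathcal{I}\pi_0(\A)\mathcal{I}^*\subset\vN$.
The $\vN'$-module $\fH$ embeds in a countable multiple of $L^2$, and this multiple is isomorphic to $L^2$
because $\vN$ is properly infinite. Hence $\mathcal{I}$ contains an isometry $R$.

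Take $t_n$ from Lemma \ref{lem:wandering} and put $R_{n,h}=v_ht_nRU_h^*\in\mathcal{I}$.
These isometries satisfy
\[
v_gR_{n,h}U_g^*=R_{n,gh},\qquad\|R_{n,g}^*R_{n,h}\|\to0\quad(g\ne h),\qquad\|R_{n,h}^*\xi\|\to0 .
\]
As in the proof of Lemma \ref{lem:unitaries}, for each nonempty finite $L\subset G$ the operators
$|L|^{-1/2}\sum_{h\in L}R_{n,h}$ are asymptotically isometric, and they intertwine $U_g$ and $v_g$ up to an
error tending to $\delta_L(g)^{1/2}$.
Taking polar parts, and passing to a diagonal sequence along F{\o}lner sets $L$, we obtain isometries
$W_n\in\mathcal{I}$ with
\begin{equation}\label{eq:W}
\|v_gW_n-W_nU_g\|\to0\quad(g\in G),\qquad\|W_n^*\xi\|\to0 .
\end{equation}
The projections $e_n=W_nW_n^*\in\vN$ satisfy $\varphi(e_n)\to0$, so $e_n\to0$ and $W_n^*\to0$ strongly.
Put
\[
Q_n=(1-e_n)V^*+W_n(1-VV^*)\in\mathcal{I}.
\]
Then $1-e_n\le Q_nQ_n^*\le1$, and $Q_n^*\to V$ strongly. With a fixed state $\omega$ on $\A$, the formula
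\[
\Phi^n(b)=Q_n\pi_0(b)Q_n^*+\omega(b)(1-Q_nQ_n^*)
\]
therefore defines maps $\Phi^n\in\cU$ with $\Phi^n\to\Phi$.

Write $\zeta(b)=(1-VV^*)\pi_0(b)V\xi$, so that $U_g\zeta(b)=\zeta(\gamma_g(b))$. We have
\[
\Phi^n(b)\xi=\Phi(b)\xi+W_n\zeta(b)+o(1)
\]
in the norm of $L^2$.
By \eqref{eq:W} and the equivariance of $\Phi$, the same formula holds with
$\sigma_g\Phi^n\gamma_g^{-1}$ in place of $\Phi^n$, and hence with $(\Phi^n)_F$.
Since $W_n^*\to0$ strongly, we conclude that
\[
\|(\Phi^n)_F(a)\xi\|^2\longrightarrow\|\Phi(a)\xi\|^2+\|\zeta(a)\|^2=\|\pi_0(a)V\xi\|^2=\varphi(\Phi(a^*a)).
\]
The numbers $\varphi((\Phi^n)_F(a^*a))$ have the same limit. Thus $(\Phi^n)_F\in\cV(a,\eps)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JK} (iii)]
By Proposition \ref{prop:hom}, the generic pair used for (i) and (ii) may be chosen so that $\pi=\Phi$ is a
unital $*$-homomorphism. It is injective since $\A$ is simple, and its range is weakly dense by
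Proposition \ref{prop:iso}.
\end{proof}

For the converse direction in Corollary \ref{cor:Z}, we need a form of the theorem of Hugenholtz and St{\o}rmer
(see \cite{Stormer}). We include a proof because $\sigma$ may move the center.

\begin{lemma}\label{lem:typeIII}
If $(\vN,\varphi,\sigma)$ is an ergodic $W^*$-system and $\vN$ is properly infinite, then $\vN$ is of type {\rm III}.
\end{lemma}
\begin{proof}
Otherwise $\vN$ is semifinite, by ergodicity. Let $\mathcal{P}$ be the set of projections
$z\,1_{(1,\infty)}(d\varphi/d\tau)$, where $z$ is a central projection and $\tau$ is a faithful normal
semifinite trace. This set is $\sigma$-invariant, and its members are finite and not all zero.
Any two such traces differ by a central density. So for $f_1,f_2\in\mathcal{P}$ there is a central projection $z$
with $f_1\vee f_2=zf_1+(1-z)f_2\in\mathcal{P}$.

Let $E$ be the $\varphi$-preserving conditional expectation onto the center.
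For $0<t<1$, the set $\{f\in\mathcal{P}\mid E(f)\le t1\}$ is invariant and upward directed.
Its supremum is an invariant projection different from $1$, and hence is $0$.
Cutting $f\in\mathcal{P}$ by the central projections $1_{[0,t]}(E(f))$, we see that $E(f)$ is a projection.
As $E$ is faithful, $f=E(f)$. So $\vN$ has a nonzero finite central projection, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
If (i) holds, then $\vN$ is injective and properly infinite, because $\A$ is nuclear and properly infinite.
Lemma \ref{lem:typeIII} gives (ii).

Assume (ii). By Theorem \ref{thm:JK}, we only need to show that $\sigma^n$ is properly outer for $n\ge1$.
The largest central projection on which $\sigma^n$ is inner is $\sigma$-invariant, so it is $0$ or $1$.
Suppose that $\sigma^n=\Ad v$. Then $\Z/n\Z$ acts ergodically on $\vN^{\sigma^n}=\{v\}'\cap\vN$.
Each spectral subspace of this action has dimension at most one, so $\{v\}'\cap\vN$ is finite dimensional.
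But it contains a maximal abelian subalgebra of $\vN$, which is impossible in type III.
\end{proof}

\begin{remark}
The nuclearity of $\A$ was used only for (iii) $\Rightarrow$ (ii) in Theorem \ref{thm:states} and for
(i) $\Rightarrow$ (ii) in Corollary \ref{cor:Z}. All the existence statements hold for outer actions on
arbitrary separable unital purely infinite simple $C^*$-algebras.
\end{remark}

\section{Examples}

{\bf 1.} Finite dimensional sets of invariant states:

A finite dimensional nuclear operator system is unitally completely order isomorphic to a $C^*$-algebra
(\cite[Corollary 3.7]{HP}). By Theorem \ref{thm:states}, the finite dimensional sets $S(\A)^{\alpha^u}$ are therefore
exactly the state spaces of finite dimensional $C^*$-algebras.
In dimension two only the triangle occurs, and in dimension three only the tetrahedron and the Euclidean ball.
In particular, for each $n\ge1$, every aperiodic automorphism of $\cO_2$ has a strongly minimal inner perturbation with
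exactly $n$ extremal invariant states. No automorphism of $\cO_2$ has a square or a disc as its set of
invariant states.

\medskip
{\bf 2.} Classical systems inside a cocycle conjugacy class:

Let $G$ act on a compact metrizable space $T$. Theorem \ref{thm:universal} for $\B=C(T)$ gives an equivariant
homeomorphism $t\mapsto\omega_t$ of $T$ onto a set of pure states of $(\A,\alpha^u)$.
The invariant states of $\alpha^u$ are exactly the integrals $\int_T\omega_t\,d\mu(t)$ over invariant
probability measures $\mu$, and the state determines $\mu$.

For $G=\Z$, apply Theorem \ref{thm:JK} (ii) to the rotations of the circle by irrational angles in $(0,1/2)$.
These are pairwise nonisomorphic, and $W(\omega)$ is a conjugacy invariant.
So every aperiodic automorphism of $\A$ has continuum many pairwise nonconjugate strictly ergodic inner perturbations.
None of them is conjugate to the automorphism of \cite{MS2}, whose invariant state is not faithful.

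\medskip
{\bf 3.} The shift on a Powers factor:

Let $0<\lambda<1$, and let $\varphi_\lambda$ be the state on $M_2$ with density
$(1+\lambda)^{-1}\operatorname{diag}(1,\lambda)$.
The tensor shift $\sigma$ on the type III$_\lambda$ factor $(\vN,\varphi)=\bigotimes_\Z(M_2,\varphi_\lambda)$
is ergodic. On the canonical UHF subalgebra it has infinitely many invariant states.
Corollary \ref{cor:Z} for $\A=\cO_2$ gives isometries $S_1,S_2$ which generate $\vN$, and a unitary
$v\in C^*(S_1,S_2)$, such that
\[
S_1S_1^*+S_2S_2^*=1,\qquad\sigma(S_i)=vS_i\quad(i=1,2),
\]
and such that $\sigma$ is a uniquely ergodic automorphism of $C^*(S_1,S_2)$. By \cite{AD}, the last property means that
\[
\lim_{n\to\infty}\Bigl\|\frac1n\sum_{k=0}^{n-1}\sigma^k(a)-\varphi(a)1\Bigr\|=0
\qquad\text{for all }a\in C^*(S_1,S_2).
\]

\end{document}
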